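\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\bu{\mathbf{u}}
\def\I{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Strict convexity of the rate function]{Strict convexity of the rate function\\ in finite and infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize strict convexity of the rate function of a random vector in an arbitrary locally convex space, with no moment assumptions. In a separable Banach space, when the Laplace transform is finite on an open set, the criterion is a form of steepness, and the rate function is either strictly convex or affine on a whole half-line. In $\R^d$ the criterion becomes a single limit relation, which replaces the two recursive conditions found by Vysotsky. We deduce that every log-concave vector in a separable Banach space has a strictly convex rate function, and we find all open domains in $\R^d$ for which ordinary steepness suffices.
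\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real Hausdorff locally convex space with dual $E^*$, equipped with the $\sigma$-algebra generated by $E^*$, and let $X$ be a random vector in $E$ with distribution $\mu$. Its {\it logarithmic Laplace transform} and its {\it rate function} are
\[
K(u):=\log \E e^{\ip{u}{X}}, \quad u \in E^*, \qquad\qquad I(v):=\sup_{u \in E^*} \bigl(\ip{u}{v}-K(u)\bigr), \quad v \in E.
\]
Both are convex. We write $D:=\{K<\infty\}$ and $\D(I):=\{I<\infty\}$ for their effective domains, and call $I$ {\it strictly convex} if $\D(I)$ contains no non-degenerate segment on which $I$ is affine. This property gives uniqueness in the minimization problems that arise from Cram\'er's theorem. When $E$ is a Banach space, $\intr D$ denotes the interior of $D$ in the norm topology.

Suppose first that $E=\R^d$. The function $K$ is {\it steep} if $\intr D \neq \varnothing$ and $|\nabla K(u_n)| \to \infty$ whenever $u_n \in \intr D$ tend to a boundary point of $D$. By convex duality (\cite[Theorem~26.3]{Rockafellar}, \cite[Proposition~1]{Vysotsky}), steepness is equivalent to strict convexity of $I$ on the relative interior of $\D(I)$. The whole of $\D(I)$ was treated by Vysotsky~\cite[Theorem~2]{Vysotsky}: $I$ is strictly convex if and only if $\intr D \neq \varnothing$, $K$ has the {\it projection property}, and $K$ is {\it totally steep}. These two properties are defined by recursion in the dimension. To verify them, one conditions $X$ on faces of its convex support, examines the Laplace transforms of the conditioned vectors, and repeats. This approach is tied to finite dimensions, and its conditions are not sufficient in a Hilbert space (see Example~\ref{ex: gauss}).

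We look at the domain $D$ instead of the support of $X$. Put $\sigma(w):=\sup_{u \in D} \ip{u}{w}$. If $w \in E \setminus \{0\}$ and $\sigma(w)<\infty$, we call the hyperplane $\{u: \ip{u}{w}=\sigma(w)\}$ a {\it wall} of $D$, and we say that a sequence $(u_n)$ {\it approaches} this wall if $\ip{u_n}{w} \to \sigma(w)$. A wall need not touch the closure of $D$, and such a sequence may be unbounded. Walls of other convex sets are defined in the same way. In $\R^d$ our criterion reads as follows.

\begin{theorem} \label{thm: Rd}
Let $X$ be a random vector in $\R^d$, $d \ge 1$. Then $I$ is strictly convex if and only if $\intr D \neq \varnothing$ and
\begin{equation} \label{eq: criterion}
|\nabla K(u_n)| + \bigl(\ip{u_n}{\nabla K(u_n)} - K(u_n)\bigr) \to \infty
\end{equation}
for every sequence $(u_n)$ in $\intr D$ that approaches a wall of $D$. If $0 \in \intr D$, the term $|\nabla K(u_n)|$ can be omitted.
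\end{theorem}

Both terms in \eqref{eq: criterion} are non-negative. For bounded sequences the condition is exactly steepness: every boundary point of $D$ lies on a wall, and on bounded sets the second term is at most a constant multiple of $1+|\nabla K|$. So the whole recursion of \cite{Vysotsky} amounts to admitting unbounded sequences. For instance, let $X=\alpha(\xi_1,\xi_2)$, where $\P(\alpha=0)=\P(\alpha=1)=\frac12$, the $\xi_i$ are standard exponential, and the three variables are independent. Then $D=(-\infty,1)^2$ and $K$ is steep. However, the left-hand side of \eqref{eq: criterion} tends to $\log 2$ along $u_n=(1-1/n,-n^3)$, so $I$ is not strictly convex.

Our main results are dimension-free. Theorem~\ref{thm: general} describes all segments on which $I$ is affine, and thus characterizes strict convexity, for {\it every} random vector in {\it every} space $E$. Theorem~\ref{thm: Banach} turns this into a steepness condition for separable Banach spaces when $\intr D \neq \varnothing$. It also shows that in this case $I$ can fail to be strictly convex only by being affine on a half-line. One would like to drop the assumption $\intr D \neq \varnothing$ there, or to keep the simpler condition \eqref{eq: criterion} in infinite dimensions. We show that neither is possible, already in $\ell^2$ (Examples~\ref{ex: signs} and~\ref{ex: no interior}).

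The proofs use relative entropy, $H(\nu|\rho):=\int \log \frac{d\nu}{d\rho}\, d\nu$ if $\nu \ll \rho$ and $H(\nu|\rho):=\infty$ otherwise. For $u \in D$ put
\[
f_u(x):=\ip{u}{x}-K(u), \qquad \mu_u(dx):=e^{f_u(x)}\mu(dx),
\]
so that $I(v)=\sup_{u \in D} f_u(v)$. Let $\cP$ be the set of probability measures $\nu$ such that $H(\nu|\mu_u)<\infty$ for all $u \in D$. Equivalently, $H(\nu|\mu)<\infty$ and every $u \in D$ is $\nu$-integrable. Each $\nu \in \cP$ defines the linear functional $m_\nu(u):=\int \ip{u}{x}\,\nu(dx)$ on the linear span $V$ of $D$, and
\begin{equation} \label{eq: chain}
H(\nu|\mu_u)=H(\nu|\mu)-m_\nu(u)+K(u), \qquad \nu \in \cP,\ u \in D.
\end{equation}
We also regard the points of $E$ as functionals on $V$, and put $\sigma(s):=\sup_{u \in D} s(u)$ for any linear functional $s$ on $V$. We build on the following representation.

\begin{prop} \label{prop: known}
For every $v \in E$,
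\begin{equation} \label{eq: representation}
I(v)=\inf_{\nu \in \cP} \bigl( H(\nu|\mu)+\sigma(v-m_\nu) \bigr).
\end{equation}
If $I(v)<\infty$, the infimum is attained at a unique measure $\nu_v$, and with $s:=v-m_{\nu_v}$,
\begin{equation} \label{eq: gap}
I(v)-f_u(v)=H(\nu_v|\mu_u)+\bigl(\sigma(s)-s(u)\bigr), \qquad u \in D.
\end{equation}
\end{prop}

We claim no novelty for this proposition, and include a proof only to keep the paper self-contained. The measure $\nu_v$ is the generalized maximum likelihood estimate of Csisz\'ar and Mat\'u\v{s}, who studied it in $\R^d$~\cite{CM08} and in infinite dimensions~\cite{CM06}. The proposition is a restatement of their inequality $H(\nu_v|\mu_u) \le I(v)-f_u(v)$. Decompositions into an entropy and a positively homogeneous singular term are due to L\'eonard and Najim~\cite{LN} and L\'eonard~\cite{Leonard}, who assume that every functional has some exponential moment. Formula \eqref{eq: representation} determines $\D(I)$, which was described in \cite{Vysotsky} under the projection property; in $\R^d$ a description without that property is contained in \cite{CM08}.

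The paper \cite{CM08} also studies the fibres of the map $v \mapsto \nu_v$ in $\R^d$. In that setting, Theorem~\ref{thm: general}, which is a short step from Proposition~\ref{prop: known}, and the parts of Theorem~\ref{thm: Banach} that do not mention steepness are close to its results. The limits of the measures $\mu_u$ in $\R^d$, which appear in our proof of Theorem~\ref{thm: Rd}, were classified in~\cite{CM05}. To our knowledge, the steepness criteria in Theorems~\ref{thm: Rd} and~\ref{thm: Banach}, their corollaries and the counterexamples are new, and strict convexity of $I$ has not been characterized before in infinite dimensions.

\section{Main results}

At a point $u \in D$, a subgradient of $K$ is the sum of the mean of $\mu_u$ and an outer normal to $D$. The subgradients need not cover $\D(I)$, and we reach the remaining points by replacing $u$ with a sequence.

\begin{definition} \label{def: smooth}
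A sequence $\bu=(u_n)$ in $D$ has the {\it entropy limit} $\nu$ if $\nu \in \cP$ and $H(\nu|\mu_{u_n}) \to 0$. In this case, let $N(\bu)$ be the set of linear functionals $s$ on $V$ such that $s(u_n) \to \sigma(s)<\infty$, and put
\[
\partial K(\bu):=\{v \in E: v-m_\nu \in N(\bu)\}.
\]
We call $K$ {\it asymptotically smooth} if each of the sets $\partial K(\bu)$ has at most one point.
\end{definition}

By Pinsker's inequality, an entropy limit is also the limit of $\mu_{u_n}$ in total variation, so it is unique. Although the definition mentions measures, all its ingredients can be computed from $K$ alone, by Lemma~\ref{lem: Renyi} below and \eqref{eq: chain}.

\begin{theorem} \label{thm: general}
Let $X$ be a random vector in a Hausdorff locally convex space $E$.
\begin{enumerate}[a)]
\item If $\bu$ has an entropy limit $\nu$, then $\partial K(\bu)$ is a convex subset of $\D(I)$, the function $I$ is affine on it, and $\nu_v=\nu$ for all $v \in \partial K(\bu)$. Conversely, every segment in $\D(I)$ on which $I$ is affine is contained in one of the sets $\partial K(\bu)$.
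\item $I$ is strictly convex if and only if $K$ is asymptotically smooth.
\end{enumerate}
\end{theorem}

Now let $E$ be a separable Banach space and $\intr D \neq \varnothing$. Then $V=E^*$, and we will see in Lemma~\ref{lem: mean} that $m_\nu \in E$ for every $\nu \in \cP$. For $u \in \intr D$, the Gateaux derivative $\nabla K(u)$ is the mean of $\mu_u$. Hence the {\it Bregman divergence} of $K$ satisfies
\begin{equation} \label{eq: Bregman}
B(a,u):=K(a)-K(u)-\ip{a-u}{\nabla K(u)}=H(\mu_u|\mu_a), \qquad a \in D,\ u \in \intr D.
\end{equation}
In particular, the second term in \eqref{eq: criterion} is $B(0,u_n)=H(\mu_{u_n}|\mu)$.

\begin{definition} \label{def: steep}
A sequence $(u_n)$ in $\intr D$ is {\it $B$-Cauchy} if $\sup_{k>n} B(u_n,u_k) \to 0$ as $n \to \infty$. We call $K$ {\it asymptotically steep} if no $B$-Cauchy sequence approaches a wall of $D$.
\end{definition}

Below, a measure $\nu$ has {\it mean} $v$ if $\int \ip{u}{x}\,\nu(dx)=\ip{u}{v}$ for all $u \in E^*$.

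\begin{theorem} \label{thm: Banach}
Let $X$ be a random vector in a separable Banach space $E$, and let $\intr D \neq \varnothing$.
\begin{enumerate}[a)]
\item For $v \in \D(I)$, put $m:=m_{\nu_v}$ and $w:=v-m$. Then
\[
I(m+tw)=H(\nu_v|\mu)+t\sigma(w), \qquad t \ge 0.
\]
The point $v$ is the midpoint of a non-degenerate segment in $\D(I)$ on which $I$ is affine if and only if $w \neq 0$.
\item The following statements are equivalent:
\begin{enumerate}[(i)]
\item $I$ is strictly convex;
\item $\D(I)$ contains no half-line on which $I$ is affine;
\item every $v \in \D(I)$ is the mean of a probability measure $\nu$ with $H(\nu|\mu)=I(v)$;
\item $K$ is asymptotically steep.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $K$ is finite everywhere, then $D$ has no walls and $I$ is strictly convex. For $E=\R^d$ this is \cite[Corollary~1]{Vysotsky}. The next two corollaries deal with transforms that are not finite everywhere.

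We call a distribution on $E$ {\it log-concave} if all its images under continuous linear maps to finite-dimensional spaces are log-concave.

\begin{cor} \label{cor: log-concave}
Every log-concave random vector in a separable Banach space has a strictly convex rate function.
\end{cor}

\begin{proof}
We use Borell's lemma~\cite{Borell}: if $\rho$ is log-concave and $\rho(\|x\| \le R) \ge 2/3$, then $\rho(\|x\|>tR) \le 2^{-t/2}$ for $t \ge 1$. In particular, $\int e^{\|x\|/(4R)} \rho(dx)<\infty$. Taking $\rho=\mu$ gives $0 \in \intr D$.

Each $\mu_u$ is log-concave too, as one sees by considering the linear maps that have $u$ among their coordinates. If $(u_n)$ is $B$-Cauchy, then $\mu_{u_n}$ converges in total variation by Pinsker's inequality, so one $R$ serves all the $\mu_{u_n}$. Hence $u_n+h \in D$ whenever $\|h\| \le 1/(4R)$. This gives $\ip{u_n}{w} \le \sigma(w)-\|w\|/(4R)$ for all $w \in E$, so $K$ is asymptotically steep.
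\end{proof}

In $\R^d$, an open domain $D$ makes $K$ steep. Indeed, $K$ then tends to infinity at $\partial D$ by lower semi-continuity, while $K(u) \le \ip{u}{\nabla K(u)}$ by convexity. We can say exactly which open domains also make $I$ strictly convex.

\begin{cor} \label{cor: domains}
Let $G \subset \R^d$ be an open convex set containing $0$.
\begin{enumerate}[a)]
\item Suppose that every sequence in $G$ approaching a wall of $G$ is bounded. Then for every $X$ with $\intr D=G$, the function $I$ is strictly convex if and only if $K$ is steep. In particular, $I$ is strictly convex whenever $D=G$.
\item Otherwise, there is an $X$ with $D=G$ whose rate function is not strictly convex.
\end{enumerate}
\end{cor}

The closures of the sets in Part a) are known as continuous convex sets~\cite{GaleKlee}. Besides $\R^d$, Part a) covers all bounded $G$ and, for example, the interior of a paraboloid.

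\begin{proof}
Part a) follows from Theorem~\ref{thm: Rd} and the comment after it.

For Part b), take $u_n \in G$ such that $|u_n| \to \infty$ and $\ip{u_n}{w} \to \sup_{u \in G}\ip{u}{w}<\infty$ for some $w \neq 0$. Passing to a subsequence, we find $h \in \R^d$ with $\ip{u_n}{h} \to -\infty$. The polar set $Q:=\{z: \ip{u}{z} \le 1 \text{ for all } u \in G\}$ is compact and convex, and $G=\{u: \max_{z \in Q} \ip{u}{z}<1\}$. Let $Z$ be uniform on $Q$ (relative to its affine hull), let $\xi$ have the gamma distribution with shape $d$ and rate $1$, and let $\alpha$ be uniform on $\{0,1\}$, all independent. For $X:=\alpha(h+\xi Z)$ we have
\[
e^{K(u)}=\tfrac12+\tfrac12 e^{\ip{u}{h}}\, \E (1-\ip{u}{Z})_+^{-d},
\]
where $0^{-d}:=\infty$. This is finite for $u \in G$. If $u \notin G$, choose $z_0 \in Q$ with $\ip{u}{z_0} \ge 1$. For $0<t<1$, the vector $Z$ belongs to $z_0+t(Q-z_0)$ with probability at least $t^d$, and on this event $1-\ip{u}{Z} \le Ct$ with $C$ independent of $t$. So the expectation is infinite, and thus $D=G$.

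For $0<\lambda<1$, the expectation at $u=\lambda u_n$ is at most $(1-\lambda)^{-d}$, hence $K(\lambda u_n) \to -\log 2$. This gives $I(tw) \ge \lambda t \sigma(w)+\log 2$ for $t \ge 0$. On the other hand, $K \ge -\log 2$. Letting $\lambda \to 1$, we obtain $I(tw)=t\sigma(w)+\log 2$ for all $t \ge 0$.
\end{proof}

We close this section with three examples in $\ell^2$, whose standard basis we denote by $(e_n)$. In each of them, the random variables used to construct $X$ are independent.

\begin{example}[The conditions of \cite{Vysotsky} are not sufficient] \label{ex: gauss}
Let $\gamma_1,\gamma_2,\ldots$ be standard normal, $\xi$ be standard exponential, and $\alpha$ be uniform on $\{0,1\}$. Put $X_1:=\gamma_1+\alpha\xi$ and $X_n:=(\gamma_n+\alpha)/n$ for $n \ge 2$. With $s_n:=u_n/n$,
\[
K(u)=\frac12 \sum_{n \ge 1} s_n^2+\log \Bigl( \frac12+\frac{\exp(\sum_{n \ge 2} s_n)}{2(1-s_1)} \Bigr), \qquad u \in D=\{u_1<1\}.
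\]
This function is steep because it tends to infinity at every point of $\partial D$. The support of $X$ is $\ell^2$, which has no supporting hyperplanes, so the projection property holds vacuously and $K$ is totally steep.

Take $s_2=\ldots=s_{k+1}=-k^{-2/3}$ and $s_n=0$ for $n>k+1$. As $k \to \infty$, $K(u)$ tends to its lower bound $s_1^2/2-\log 2$. Hence
\[
I(te_1)=\log 2+\sup_{\theta<1}(t\theta-\theta^2/2)=t+\log 2-\tfrac12, \qquad t \ge 1.
\]
\end{example}

\begin{example}[Condition \eqref{eq: criterion} is not necessary] \label{ex: signs}
Let $\P(Y=k)=2^{-k-1}$ for $k \ge 0$, and let $\eps_1,\eps_2,\ldots$ be symmetric signs. Put $X_0:=Y$ and $X_n:=2^{-n}\eps_n \I\{Y=0 \text{ or } Y \ge n\}$ for $n \ge 1$. With $q:=e^{u_0}/2$ and $c_n:=\cosh(2^{-n}u_n)$,
\[
e^{K(u)}=\frac12 \prod_{n \ge 1} c_n+\frac12 \sum_{k \ge 1} q^k \prod_{n=1}^k c_n,
\]
where the terms correspond to the values of $Y$. So $D=\{u_0<\log 2\}$, which has one wall.

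Fix $\theta<\log 2$ and take $u=\theta e_0+te_n$. As $t \to \infty$, dominated convergence shows that $H(\mu_u|\mu)$ tends to the relative entropy of $\mu_{\theta e_0}(\,\cdot\,|X_n>0)$ with respect to $\mu$. This equals
\[
\frac{\theta}{4A_n} \sum_{k \ge n} k q^k-\log A_n, \qquad \text{where } A_n:=\frac14\Bigl(1+\sum_{k \ge n} q^k\Bigr),
\]
and tends to $\log 4$ as $n \to \infty$. Thus some sequence approaches the wall with bounded $H(\mu_u|\mu)$, and $\nabla K$ is bounded along it by Lemma~\ref{lem: mean}. So \eqref{eq: criterion} fails.

Nevertheless, $I$ is strictly convex. By Theorem~\ref{thm: Banach}, it is enough to rule out a sequence $(u^j)$ that approaches the wall and such that $\mu_{u^j}$ converges in total variation to some $\nu$. For $k \ge 1$ we have
\begin{equation} \label{eq: ratios}
\frac{\mu_u(Y=k+1)}{\mu_u(Y=k)} \ge q, \qquad \frac{\mu_u(Y=k)}{\mu_u(Y=0)}=\frac{q^k}{\prod_{n>k} c_n}.
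\end{equation}
Since $q \to 1$ along $(u^j)$, the probabilities $\nu(Y=k)$ are non-decreasing in $k \ge 1$, hence $\nu(Y=0)=1$. Therefore the laws $\pi_j$ of $(\eps_n)$ under $\mu_{u^j}(\,\cdot\,|Y=0)$ converge in total variation. Each $\pi_j$ is a product measure with the summable means $\tanh(2^{-n}u^j_n)$. So there is a $k \ge 1$ such that for all large $j$, the law of $(\eps_n)_{n>k}$ under $\pi_j$ is within total variation distance $0.02$ of the uniform law. The Hellinger affinity of these two laws is then at least $0.98$, that is,
\[
\prod_{n>k} \Bigl(\frac{1+1/c_n}{2}\Bigr)^{1/2} \ge 0.98.
\]
This yields $\sum_{n>k}(1-1/c_n)<0.1$, and thus $\prod_{n>k} c_n<2$. The equality in \eqref{eq: ratios} now contradicts $\nu(Y=0)=1$.
\end{example}

\begin{example}[Theorem~\ref{thm: Banach} needs $\intr D \neq \varnothing$] \label{ex: no interior}
Fix $c \in \{0,1\}$. Let $\P(Y=j)$ be proportional to $j^{-3}$ for $j \ge 1$, let $\P(T=n)=2^{-n}$ for $n \ge 1$, let $\zeta$ be uniform on $\{1,-3\}$, and let $\eps$ be a symmetric sign. Put
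\[
X:=Y(c\eps e_0+e_1+\ldots+e_Y)+2^T \zeta e_T.
\]
Then $\E X_0=0$ and $\E X_n=b_n-1$ for $n \ge 1$, where $b_n:=\E[Y; Y \ge n]=O(1/n)$. We have
\[
e^{K(u)}=\E e^{Y(c\eps u_0+u_1+\ldots+u_Y)} \cdot \sum_{n \ge 1} 2^{-n-1}\bigl(e^{2^n u_n}+e^{-3 \cdot 2^n u_n}\bigr).
\]
The second factor is at least $\frac12 \sum_{n \ge 1} |u_n|$, so $D \subset \ell^1$ and $\intr D=\varnothing$. The first factor then shows that every $u \in D$ satisfies
\begin{equation} \label{eq: cone}
c|u_0|+\sum_{n \ge 1} u_n \le 0.
\end{equation}
Conversely, every finitely supported $u$ satisfying \eqref{eq: cone} is in $D$.

Given $u \in D$ and $\delta>0$, let $u^l$ be $u-\delta e_1$ with the coordinates $n>l$ replaced by zeros. For all large $j$ and $l$ we have $c|u_0|+u^l_1+\ldots+u^l_j \le 0$. So $K(u^l) \to K(u-\delta e_1)$ as $l \to \infty$ by dominated convergence. Also, $K(u-\delta e_1) \to K(u)$ as $\delta \to 0$. Hence the supremum defining $I$ may be taken over finitely supported $u$. In other words, $I$ is the restriction to $\ell^2$ of the rate function of $X$ in the space of all real sequences with the product topology.

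In that space, the domain of $K$ is the cone of finitely supported solutions of \eqref{eq: cone}. So $\sigma$ vanishes on the polar cone
\[
P:=\{(a,\lambda,\lambda,\ldots): \lambda \ge 0,\ |a| \le c\lambda\}
\]
and is infinite elsewhere. By Theorem~\ref{thm: general}, $\nu_v$ is constant on any convex subset of $\D(I)$ where $I$ is affine, and this subset lies in $(m_{\nu_v}+P) \cap \ell^2$. Only one value of $\lambda$ can occur in this intersection, so it is a bounded segment or a point, and it is a point if $c=0$. Furthermore, by Proposition~\ref{prop: known},
\[
\{I=0\}=(m_\mu+P) \cap \ell^2=\{(a,b_1,b_2,\ldots): |a| \le c\}.
\]

Thus, for $c=1$ the function $I$ is not strictly convex, although it is affine on no half-line and $D$ has no walls at all (because $P \cap \ell^2=\{0\}$). For $c=0$ it is strictly convex, but (iii) fails at $v=(0,b_1,b_2,\ldots)$, since $I(v)=0$ and $v$ is not the mean of $\mu$. This case also shows that, unlike in $\R^d$, strict convexity of $I$ does not imply $\intr D \neq \varnothing$.
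\end{example}

\section{Proofs}

Besides Pinsker's inequality, we will use the fact that $H(\,\cdot\,|\rho)$ is lower semi-continuous in total variation. For $a,u \in D$ and $0<t<1$, put
\[
J_t(a,u):=(1-t)K(a)+tK(u)-K((1-t)a+tu).
\]

\begin{lemma} \label{lem: Renyi}
Let $(u_n)$ be a sequence in $D$. The measures $\mu_{u_n}$ converge in total variation if and only if $J_{1/2}(u_n,u_k) \to 0$ as $n,k \to \infty$. In this case their limit $\nu$ satisfies
\[
H(\nu|\mu_u)=\lim_{t \downarrow 0} \lim_{n \to \infty} t^{-1} J_t(u_n,u), \qquad u \in D.
\]
\end{lemma}

\begin{proof}
With $p_u:=e^{f_u}$, we have $e^{-J_t(a,u)}=\int p_a^{1-t}p_u^t \,d\mu$. In particular,
\[
\int (\sqrt{p_a}-\sqrt{p_u})^2 d\mu=2-2e^{-J_{1/2}(a,u)}.
\]
This proves the first claim, since probability densities converge in $L^1(\mu)$ if and only if their square roots converge in $L^2(\mu)$.

Let $p:=d\nu/d\mu$, and put $r:=p_u/p$ on $\{p>0\}$. By H\"older's inequality and the bound $|x^{1-t}-y^{1-t}| \le |x-y|^{1-t}$, we have $e^{-J_t(u_n,u)} \to \int r^t d\nu$. As $t \downarrow 0$, the functions $(1-r^t)/t$ increase to $-\log r$, and they are bounded below by $1-r \in L^1(\nu)$. Hence $t^{-1}(1-\int r^t d\nu) \to H(\nu|\mu_u)$. Since $\int r^t d\nu \to 1$, the quantity $-t^{-1}\log \int r^t d\nu$ has the same limit.
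\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop: known}}]
Rewrite \eqref{eq: chain} as
\begin{equation} \label{eq: chain 2}
f_u(v)=H(\nu|\mu)+(v-m_\nu)(u)-H(\nu|\mu_u), \qquad \nu \in \cP,\ u \in D.
\end{equation}
Dropping the last term, we see that $I(v)$ does not exceed the infimum in \eqref{eq: representation}. So we may assume that $I(v)<\infty$.

Put $\delta(u):=I(v)-f_u(v) \ge 0$ and choose $u_n \in D$ with $\delta(u_n) \to 0$. We have
\[
J_t(a,u)=(1-t)\delta(a)+t\delta(u)-\delta((1-t)a+tu) \le (1-t)\delta(a)+t\delta(u).
\]
By Lemma~\ref{lem: Renyi}, the measures $\mu_{u_n}$ converge to some $\nu$, and $H(\nu|\mu_u) \le \delta(u)$ for all $u \in D$. So $\nu \in \cP$, and \eqref{eq: chain 2} gives $H(\nu|\mu)+(v-m_\nu)(u) \le I(v)$. Taking the supremum over $u \in D$ proves \eqref{eq: representation} and shows that $\nu$ is a minimizer.

By \eqref{eq: chain 2}, every minimizer $\nu'$ satisfies \eqref{eq: gap} in place of $\nu_v$. Both terms on the right-hand side of \eqref{eq: gap} are non-negative, so $H(\nu'|\mu_{u_n}) \to 0$ and hence $\nu'=\nu$.
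\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: general}}]
If $s,s' \in N(\bu)$, then
\[
\sigma(s+s') \ge \lim_{n \to \infty} (s+s')(u_n)=\sigma(s)+\sigma(s') \ge \sigma(s+s').
\]
So $N(\bu)$ is a convex cone containing $0$, and $\partial K(\bu)$ is convex. For $v \in \partial K(\bu)$, equality \eqref{eq: chain 2} gives $f_{u_n}(v) \to H(\nu|\mu)+\sigma(v-m_\nu)$. This limit is at most $I(v)$ by the definition of $I$, and at least $I(v)$ by \eqref{eq: representation}. Therefore $\nu_v=\nu$ and
\begin{equation} \label{eq: I on flat}
I(v)=\lim_{n \to \infty} f_{u_n}(v)=H(\nu|\mu)+\sigma(v-m_\nu)<\infty, \qquad v \in \partial K(\bu).
\end{equation}
The functions $f_{u_n}$ are affine, hence so is $I$ on $\partial K(\bu)$.

For the converse, note that \eqref{eq: gap} yields the implication
\begin{equation} \label{eq: maximizing}
f_{u_n}(v) \to I(v)<\infty \quad \Longrightarrow \quad \bu \text{ has the entropy limit } \nu_v \text{ and } v \in \partial K(\bu).
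\end{equation}
Let $I$ be finite and affine on a segment $[v',v'']$ with midpoint $v$, and choose $u_n \in D$ with $f_{u_n}(v) \to I(v)$. The non-negative numbers $I(v')-f_{u_n}(v')$ and $I(v'')-f_{u_n}(v'')$ have the average $I(v)-f_{u_n}(v)$, so both tend to zero. By \eqref{eq: maximizing}, the convex set $\partial K(\bu)$ contains $v'$ and $v''$. This proves Part a), and Part b) follows at once.
\end{proof}

The next lemma is the place where we need $D$ to have an interior point.

\begin{lemma} \label{lem: mean}
Let $E$ be a separable Banach space and $a \in \intr D$. There is a constant $C$ such that every probability measure $\nu$ with $H(\nu|\mu_a)<\infty$ belongs to $\cP$ and has a mean $m_\nu \in E$ satisfying $\|m_\nu\| \le C(1+H(\nu|\mu_a))$.
\end{lemma}

\begin{proof}
The convex function $K$ is lower semi-continuous on $E^*$ by Fatou's lemma. By Baire's theorem it is bounded above near $a$, so for some $r>0$,
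\[
M:=\sup_{\|h\| \le r} \int e^{|\ip{h}{x}|} \mu_a(dx)<\infty.
\]
Let $p:=d\nu/d\mu_a$, so that $\log p \in L^1(\nu)$. Apply the inequality $yz \le e^y+z\log z$ with $y=|\ip{h}{x}|$ and $z=tp(x)$. For every $t>0$ and every measurable set $A$, this gives
\begin{equation} \label{eq: Young}
\sup_{\|h\| \le r} \int_A |\ip{h}{x}| \,\nu(dx) \le \frac{M}{t}+\int_A \log(tp) \,d\nu.
\end{equation}
Take $A=\{\|x\|>R\}$, and let $R \to \infty$ and then $t \to \infty$. We see that the left-hand side tends to zero as $R \to \infty$. Therefore the Bochner integrals $\int_{\|x\| \le R} x \,\nu(dx)$ converge in $E$, and their limit is the mean of $\nu$. Inequality \eqref{eq: Young} with $A=E$ and $t=1$ gives $r\|m_\nu\| \le M+H(\nu|\mu_a)$. Finally, every $u \in E^*$ is $\nu$-integrable and $H(\nu|\mu)=H(\nu|\mu_a)+\int f_a \,d\nu<\infty$, so $\nu \in \cP$.
\end{proof}

Consequently, in a separable Banach space with $\intr D \neq \varnothing$, equality \eqref{eq: I on flat} has the following corollary. If $\bu$ has the entropy limit $\nu$ and $w \in E \cap N(\bu)$, then
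\begin{equation} \label{eq: ray}
I(m_\nu+tw)=H(\nu|\mu)+t\sigma(w), \qquad t \ge 0.
\end{equation}
In particular, {\it if a sequence with an entropy limit approaches a wall, then $I$ is affine on a half-line contained in $\D(I)$}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm: Banach}}]
a) The formula follows from \eqref{eq: maximizing} and \eqref{eq: ray}. If $w \neq 0$, it shows that $I$ is affine on the segment $[m,m+2w]$, whose midpoint is $v$. Suppose that $w=0$ and $I$ is finite and affine on $[v-z,v+z]$. Then $\nu_{v \pm z}=\nu_v$ by Theorem~\ref{thm: general}, hence $I(v \pm z)=I(v)+\sigma(\pm z)$ by Proposition~\ref{prop: known}. So $\sigma(z)+\sigma(-z)=0$, which forces $z=0$ because $\intr D \neq \varnothing$.

b) By Part a), each of (i) and (ii) is equivalent to the statement
\begin{equation} \label{eq: no defect}
v=m_{\nu_v} \quad \text{for all } v \in \D(I).
\end{equation}
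This implies (iii) with $\nu=\nu_v$. Conversely, a measure $\nu$ as in (iii) belongs to $\cP$ and attains the infimum in \eqref{eq: representation}. So $\nu=\nu_v$, and \eqref{eq: no defect} holds. It remains to deal with (iv).

\underline{(ii) implies (iv).} Let $(u_n)$ be a $B$-Cauchy sequence. By \eqref{eq: Bregman} and Pinsker's inequality, $\mu_{u_n}$ converges in total variation to some $\nu$. By lower semi-continuity,
\[
H(\nu|\mu_{u_n}) \le \sup_{k>n} B(u_n,u_k) \to 0.
\]
Then $\nu \in \cP$ by Lemma~\ref{lem: mean}, so $\nu$ is the entropy limit of $(u_n)$. By \eqref{eq: ray} and (ii), this sequence cannot approach a wall.

\underline{(iv) implies \eqref{eq: no defect}.} Suppose that $w:=v-m_{\nu_v} \neq 0$ for some $v \in \D(I)$. Put $\nu:=\nu_v$ and $g(u):=H(\nu|\mu_u)$ for $u \in D$. By \eqref{eq: chain}, the non-negative function $g$ differs from $K$ by an affine function. By \eqref{eq: maximizing}, there are $u_n \in D$ such that
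\[
g(u_n) \to 0, \qquad \ip{u_n}{w} \to \sigma(w)<\infty.
\]
This sequence need not be $B$-Cauchy, and we will correct it by pulling each new term slightly towards the earlier ones. More precisely, we construct points $a_1,a_2,\ldots \in \intr D$ such that for all $k \ge 2$ and $j<k$,
\begin{equation} \label{eq: construction}
g(a_k) \le 1/k, \qquad \ip{a_k}{w} \ge \sigma(w)-1/k, \qquad B(a_j,a_k) \le g(a_j)+1/k.
\end{equation}
Then $B(a_j,a_k) \le 2/j$ for $2 \le j<k$. So $(a_k)$ is a $B$-Cauchy sequence approaching a wall, contrary to (iv).

Take any $a_1 \in \intr D$. Given $a_1,\ldots,a_k$, put $\eps_n:=\sqrt{g(u_n)}+1/n$ and, for $n$ so large that $\eps_n<1$,
\[
z_n:=(1-\eps_n)u_n+\frac{\eps_n}{k} \sum_{j=1}^k a_j \in \intr D.
\]
We have $\ip{z_n}{w} \to \sigma(w)$, and $g(z_n) \to 0$ by convexity of $g$. Hence $\mu_{z_n} \to \nu$ in total variation, and \eqref{eq: Bregman} gives
\begin{equation} \label{eq: liminf}
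\liminf_{n \to \infty} B(a_j,z_n) \ge H(\nu|\mu_{a_j})=g(a_j), \qquad 1 \le j \le k.
\end{equation}
On the other hand, when we average $B(\,\cdot\,,z_n)$ with the weights that define $z_n$, the terms with $\nabla K(z_n)$ cancel:
\[
(1-\eps_n)B(u_n,z_n)+\frac{\eps_n}{k} \sum_{j=1}^k B(a_j,z_n)=(1-\eps_n)g(u_n)+\frac{\eps_n}{k} \sum_{j=1}^k g(a_j)-g(z_n).
\]
Since $B$ and $g$ are non-negative and $g(u_n)/\eps_n \le \sqrt{g(u_n)}$, we obtain
\[
\sum_{j=1}^k B(a_j,z_n) \le \sum_{j=1}^k g(a_j)+k\sqrt{g(u_n)}.
\]
Together with \eqref{eq: liminf}, this shows that $B(a_j,z_n) \to g(a_j)$ for every $j \le k$. Thus $a_{k+1}:=z_n$ satisfies \eqref{eq: construction} if $n$ is large enough.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: Rd}}]
Suppose that $\intr D=\varnothing$. Since $0 \in D$, some $z \neq 0$ is orthogonal to $D$, and $I$ is constant on every line parallel to $z$. The set $\D(I)$ is non-empty by \cite[Theorem~12.2]{Rockafellar}, so $I$ is not strictly convex. From now on we fix a point $a \in \intr D$.

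For $u \in \intr D$, equality \eqref{eq: chain} reads
\[
H(\mu_u|\mu_a)=H(\mu_u|\mu)-\ip{a}{\nabla K(u)}+K(a).
\]
Together with Lemma~\ref{lem: mean}, this shows that the left-hand side of \eqref{eq: criterion} is bounded along a sequence if and only if $H(\mu_{u_n}|\mu_a)$ is bounded along it. This is true for every choice of $a$, and the choice $a=0$ proves the last claim of the theorem.

\underline{Sufficiency.} If $(u_n)$ is $B$-Cauchy, then $H(\mu_{u_k}|\mu_{u_n})$ is bounded in $k$ for some $n$. Taking $a=u_n$, we see that \eqref{eq: criterion} fails, so the sequence does not approach a wall. Hence $K$ is asymptotically steep, and $I$ is strictly convex by Theorem~\ref{thm: Banach}.

\underline{Necessity.} Suppose that $(u_n)$ approaches a wall and \eqref{eq: criterion} fails. After passing to a subsequence, both $H(\mu_{u_n}|\mu)$ and $H(\mu_{u_n}|\mu_a)$ are bounded. By \eqref{eq: ray}, it suffices to find a further subsequence that has an entropy limit.

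Write $f_n:=f_{u_n}$. The set $L:=\{x \in \R^d: \sup_n |f_n(x)|<\infty\}$ is empty or an affine subspace, and it can only grow when we pass to a subsequence. Choose a subsequence for which $\dim L$ is maximal, where $\dim \varnothing:=-1$. Then no further subsequence changes $L$, so $|f_n(x)| \to \infty$ for every $x \notin L$. We may also assume that $f_n$ converges on $L$ to an affine function $f$.

By Markov's inequality, $\mu(f_n>R) \le e^{-R}$ for all $n$ and $R$. Hence $f_n \to -\infty$ in $\mu$-measure on the complement of $L$, and $e^{f_n} \to e^f \I_L$ in $\mu$-measure. The densities $e^{f_n}$ are uniformly integrable because $H(\mu_{u_n}|\mu)$ is bounded. So $\mu_{u_n}$ converges in total variation to the probability measure $\nu:=e^f \I_L\, \mu$. By lower semi-continuity, $H(\nu|\mu_a)<\infty$. Thus $\nu \in \cP$ by Lemma~\ref{lem: mean}, and its mean $m_\nu$ lies in $L$. Finally, since $f-f_n$ is affine on $L$,
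\[
H(\nu|\mu_{u_n})=\int_L (f-f_n)\,d\nu=f(m_\nu)-f_n(m_\nu) \to 0.
\]
So $\nu$ is the entropy limit of the subsequence, and $I$ is affine on a half-line.
\end{proof}

\end{document}
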